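\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pow}{\mathfrak{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pres}{\mathbf{Pres}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Tameness and compactness at a single cardinal]{Tameness, powerful images, and compactness at a single cardinal}
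\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55, 03C48, 18C35; Secondary 03C75, 03E35}
\keywords{compact cardinals, accessible categories, abstract elementary classes, Galois types, tameness}

\begin{document}

\begin{abstract}
We prove that tameness of abstract elementary classes over models of size $\theta$ is equivalent to compactness for infinitary theories of the same size. For arbitrary infinite cardinals $\sigma<\kappa\leq\theta$, all classes with L\"owenheim--Skolem number at most $\sigma$ are $(<\kappa,\theta)$-tame if and only if $2^\sigma<\kappa$ and every $<\kappa$-satisfiable $\bL_{\sigma^+,\omega}$-theory of size at most $\theta$ has a model. For inaccessible $\kappa$ and every $\theta$ of cofinality at least $\kappa$, this is also equivalent to the compactness of $\bL_{\sigma^+,\sigma^+}$ at $\theta$, and to a closure property of powerful images of accessible functors. This sharpens and corrects a theorem of Boney and Lieberman, which treats all sizes below a strong limit cardinal together. We show that the three-way equivalence can fail when $\cf\theta<\kappa$.
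\end{abstract}

\maketitle

\section{Introduction}

Large cardinals govern two local-to-global principles that arose outside set theory. The first belongs to the theory of accessible categories. The \emph{powerful image} of a functor consists of the subobjects of its values; the free abelian groups, for instance, form the powerful image of the free functor on sets. Makkai and Par\'e \cite[5.5.1]{MP} showed that the powerful image of an accessible functor is closed under $\kappa$-directed colimits for all sufficiently large strongly compact $\kappa$, and Brooke-Taylor and Rosick\'y \cite{BTR} weakened the large cardinal hypothesis. The second principle is \emph{tameness} of abstract elementary classes (AECs): Galois types should be determined by their restrictions to small models. Boney \cite{Bon} derived it from strong compactness, and Lieberman and Rosick\'y \cite{LR} recognized it as an instance of the first principle. Building on an example of Shelah \cite{Sh932}, Boney and Unger \cite{BU} proved that tameness in turn implies the existence of large cardinals.

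One would like to know how much tameness corresponds to how much compactness. Following Boney and Lieberman \cite{BL}, call $\kappa$ \emph{$(\delta,\theta)$-compact} if every $<\kappa$-satisfiable $\bL_{\delta,\delta}$-theory of size at most $\theta$ has a model. Their main theorem, \cite[5.3]{BL}, compares compactness, closure of powerful images and tameness, for inaccessible $\delta\leq\kappa$, at all sizes \emph{below} a $\kappa$-closed strong limit cardinal. The strong limit is needed to absorb an exponential: to obtain compactness at $\theta$ from \cite[4.9]{BU}, one uses tameness over models of size at least $2^\theta$. At the bottom level $\theta=\kappa$ there is no such loss, by the results of \cite{BU} on almost weak compactness. At higher levels, exact characterizations of logical compactness are known, under cardinal arithmetic assumptions, in terms of filter extension (Hayut \cite{Hay}) and of list colourings and homomorphisms (Feller and Holy \cite{FH}). New non-tame classes have also been found \cite{HMW}. As far as we know, however, the exponential gap for tameness has remained.

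We close this gap. Call $\kappa$ \emph{almost $(\delta,\theta)$-compact} if it is $(\sigma^+,\theta)$-compact for every infinite $\sigma<\delta$.

\begin{thm}\label{mainA}
Let $\kappa$ be inaccessible, let $\omega<\delta\leq\kappa$, and let $\theta$ be any cardinal with $\cf\theta\geq\kappa$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ is almost $(\delta,\theta)$-compact.
\item The powerful image of every accessible functor below $\delta$ is closed under $\theta^+$-small $\kappa$-directed colimits of $\theta^+$-presentable objects.
\item Every AEC $\bK$ with $\LS(\bK)<\delta$ is $(<\kappa,\theta)$-tame.
\end{enumerate}
\end{thm}

No arithmetic is assumed of $\theta$, since what we need turns out to follow from each of the three conditions. The hypothesis on the cofinality cannot be dropped. Relative to large cardinals, it is consistent that (2) and (3) hold while (1) fails at a cardinal of cofinality $\omega$, and that (2) holds while (1) and (3) fail at a cardinal of uncountable cofinality (Theorems~\ref{ctble} and~\ref{unctble}). If we allow only finite quantifiers, on the other hand, compactness and tameness match at every triple of cardinals.

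\begin{thm}\label{mainB}
For every infinite cardinal $\sigma$ there is an AEC $\bK_{\sigma^+}$, with L\"owenheim--Skolem number $\sigma$, disjoint amalgamation, joint embedding and no maximal models, such that the following are equivalent whenever $\sigma<\kappa\leq\theta$:
\begin{enumerate}
\item $2^\sigma<\kappa$, and every $<\kappa$-satisfiable $\bL_{\sigma^+,\omega}$-theory of size at most $\theta$ is satisfiable.
\item Every AEC $\bK$ with $\LS(\bK)\leq\sigma$ is $(<\kappa,\theta)$-tame.
\item $\bK_{\sigma^+}$ is $(<\kappa,\theta)$-tame.
\end{enumerate}
\end{thm}

Our formulation departs from that of \cite{BL} in three places, in each case of necessity. The word ``almost'' is missing from \cite[5.3(1)]{BL} (Remark~\ref{almost}); the objects in Theorem~\ref{mainA}(2) must be bounded in size (Remark~\ref{objects}); and a functor below $\delta$ must have its domain below $\delta$ (Remark~\ref{domain}). We characterize $(\delta,\theta)$-compactness itself, for inaccessible $\delta$, in Theorem~\ref{exact}.

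Section~\ref{prelims} fixes terminology. Section~\ref{secpow} relates powerful images to compactness, and shows that compactness for chains already implies full compactness. Section~\ref{sectame} contains the main new construction. The classes of \cite{Sh932} and \cite{BU} use group actions to encode an ultrafilter. Ours uses trees to encode a propositional theory, in a model no larger than the theory. Section~\ref{secchar} assembles the characterizations, and Section~\ref{secsmall} gives the counterexamples.

\section{Preliminaries}\label{prelims}

Throughout, $\sigma$, $\kappa$ and $\theta$ are infinite cardinals. In contrast to \cite{BL}, inaccessibility is not part of any definition. Sorts are coded by unary predicates, and so may be empty. A theory is \emph{$<\kappa$-satisfiable} if each of its subsets of size less than $\kappa$ has a model.

\begin{defin}
Let $\kappa\leq\theta$ and let $\bL$ be a class of sentences.
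\begin{enumerate}
\item $\kappa$ is \emph{$\theta$-compact for $\bL$} if every $<\kappa$-satisfiable $\bL$-theory of size at most $\theta$ is satisfiable.
\item $\kappa$ is \emph{chain $\theta$-compact for $\bL$} if an $\bL$-theory of size at most $\theta$ is satisfiable whenever it is the union of an increasing $\mu$-chain of satisfiable theories, for some regular $\mu\in[\kappa,\theta]$.
\end{enumerate}
\end{defin}

Clearly (1) implies (2), and $(\delta,\theta)$-compactness is $\theta$-compactness for $\bL_{\delta,\delta}$.

A \emph{literal} is a propositional variable or its negation, written $p=1$ or $p=0$. A \emph{$\delta$-clause} is a nonempty disjunction of fewer than $\delta$ literals, and may be regarded as a sentence of $\bL_{\delta,\omega}$. Henkin's method reduces compactness to clauses (cf.\ \cite{Hay}); we need to keep track of sizes.

\begin{lem}\label{henkin}
Let $\lambda\leq\delta$ be regular, and suppose $\omega<\delta\leq\kappa\leq\theta=\theta^{<\lambda}$. Then $\kappa$ is (chain) $\theta$-compact for $\bL_{\delta,\lambda}$ if and only if it is (chain) $\theta$-compact for $\delta$-clauses.
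\end{lem}

\begin{proof}
Let $T$ be an $\bL_{\delta,\lambda}$-theory of size at most $\theta$, written with $\neg$, $\bigwedge$ and $\exists$. It involves at most $\theta$ symbols and subformulas, and each subformula has fewer than $\lambda$ free variables. Add one constant. Then, in $\lambda$ rounds, add a tuple $\bar c$ of new constants for each sentence $\exists\bar y\,\psi(\bar y)$ obtained by substituting closed terms into a subformula of $T$. Let $\Phi$ consist of the atomic sentences and the closed instances of subformulas in the final vocabulary. Then $|\Phi|\leq\theta$, and every existential member of $\Phi$ has received its constants.

Take a variable $[\varphi]$ for each $\varphi\in\Phi$. Let $H$ say that equality is a congruence on closed terms, and that
\begin{gather*}
[\neg\psi]\leftrightarrow\neg[\psi],\qquad
[{\textstyle\bigwedge_i}\psi_i]\leftrightarrow{\textstyle\bigwedge_i}[\psi_i],\\
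[\psi(\bar t)]\to[\exists\bar y\,\psi(\bar y)],\qquad
[\exists\bar y\,\psi(\bar y)]\to[\psi(\bar c)],
\end{gather*}
where $\bar t$ ranges over tuples of closed terms. This takes at most $\theta$ many $\delta$-clauses. For any $T'\subseteq T$, the theory $T'$ is satisfiable if and only if $H\cup\{[\varphi]:\varphi\in T'\}$ is: a model of $T'$ can be expanded so that the constants are witnesses, and a satisfying assignment defines a term model. Both compactness properties therefore pass from clauses to $\bL_{\delta,\lambda}$. The converse is trivial.
\end{proof}

For accessible categories we follow \cite{AR} and \cite{MP}. We write $\Pres_\lambda\ck$ for a skeleton of the full subcategory of $\lambda$-presentable objects of $\ck$. The powerful image $\pow(F)$ of $F:\ck\to\cl$ is the full subcategory of $\cl$ on the objects that admit a monomorphism into some $FK$. A directed diagram is \emph{$\theta^+$-small} if its index poset $I$ has size at most $\theta$. A \emph{tail} of $I$ is a set of the form $\{j\in I:j\geq i\}$.

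\begin{defin}\label{bounded}
A functor $F:\ck\to\cl$ is \emph{$\sigma$-bounded, with index $\lambda$,} if $\lambda\leq\sigma$ is regular, $F$ is $\lambda$-accessible, and there are altogether at most $\sigma$ morphisms
\[A\to A',\qquad B\to B',\qquad B\to FA\]
with $A,A'\in\Pres_\lambda\ck$ and $B,B'\in\Pres_\lambda\cl$. It is \emph{below $\delta$} if it is $\sigma$-bounded for some $\sigma<\delta$.
\end{defin}

\begin{remark}\label{domain}
Every accessible functor is $\sigma$-bounded for some $\sigma$. The definition of ``below $\delta$'' in \cite{BL} bounds the codomain and the presentability of the values of $F$, but not the size of $\Pres_\lambda\ck$. Such a bound is needed. For any infinite $\chi$, the inclusion of the poset $\cP(\chi)$ in $\Set$ is finitely accessible and preserves presentability ranks, yet its powerful image is not closed under $\chi^+$-chains.
\end{remark}

For AECs we follow \cite{Bal}; in particular, $\LS(\bK)$ bounds the size of the vocabulary. Amalgamation is not assumed. Thus the Galois type $\tp(a/M;N)$ is the class of $(a,N)$ under the transitive closure of the relation ``can be amalgamated over $M$ so as to identify the distinguished elements.'' The class is \emph{$(<\kappa,\theta)$-tame} if two types over a model $M$ of size at most $\theta$ are equal whenever they agree over every $M_0\leq_\bK M$ of size less than $\kappa$. We use Shelah's presentation theorem in the following standard form (see \cite[Chapter~4]{Bal}).

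\begin{fact}\label{present}
Let $\bK$ be an AEC in a vocabulary $\tau$, with $\LS(\bK)\leq\sigma$. There are $\tau'\supseteq\tau$ of size at most $\sigma$ and a set $T'$ of at most $2^\sigma$ universal $\bL_{\sigma^+,\omega}(\tau')$-sentences such that, for nonempty structures:
\begin{enumerate}
\item the members of $\bK$ are the $\tau$-reducts of models of $T'$;
\item every $\tau'$-embedding between models of $T'$ is a $\bK$-embedding;
\item if $M\leq_\bK N$ and $M'\models T'$ expands $M$, then $M'\subseteq N'$ for some expansion $N'\models T'$ of $N$.
\end{enumerate}
\end{fact}

Here $\tau'$ adds functions that enumerate a set $M_{\bar a}$ of size at most $\sigma$ for each finite tuple $\bar a$. The theory says that $\bar a\in M_{\bar a}\in\bK$, and that $M_{\bar b}\leq_\bK M_{\bar a}$ when $\ran\bar b\subseteq\ran\bar a$. For (3), one chooses the missing $M_{\bar a}$ by induction on $|\ran\bar a|$.

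\section{Powerful images and compactness}\label{secpow}

We first express membership in a powerful image by a theory. The idea is that of \cite{MP}, \cite{BTR} and \cite{BL}, and we give the details in order to count the sentences. If $F:\ck\to\cl$ is $\sigma$-bounded with index $\lambda$ and $L\in\cl$, let $\|L\|$ be the number of morphisms $B\to L$ with $B\in\Pres_\lambda\cl$.

\begin{lem}\label{theory}
In this situation there is an $\bL_{\sigma^+,\lambda}$-theory $T_L$ of size at most $\|L\|+\sigma^{<\lambda}$ such that:
\begin{enumerate}
\item $T_L$ is satisfiable if and only if $L\in\pow(F)$.
\item If $L$ is the colimit of a $\lambda$-directed diagram $(L_i)_{i\in I}$ in $\pow(F)$, there are structures $\mathfrak A_i$ such that each sentence of $T_L$ holds in $\mathfrak A_i$ for all $i$ in a tail of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ca=\Pres_\lambda\ck$ and $\cb=\Pres_\lambda\cl$. Take sorts $X_A$ for $A\in\ca$ and $Y_B$ for $B\in\cb$. Take function symbols $u^*:X_{A'}\to X_A$ for $u:A\to A'$, $w^*:Y_{B'}\to Y_B$ for $w:B\to B'$, and $h^*:X_A\to Y_B$ for $h:B\to FA$. Let $T_F$ say:
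\begin{enumerate}
\item[(a)] $X$ and $Y$ are presheaves, and $(Fu\circ h\circ w)^*=w^*h^*u^*$.
\item[(b)] The category of elements of $X$ is $\lambda$-filtered. That is, any fewer than $\lambda$ objects map to a common object, and any fewer than $\lambda$ parallel morphisms are coequalized by some morphism.
\item[(c)] Every $y\in Y_B$ has the form $h^*x$, for some $h:B\to FA$ and $x\in X_A$.
\item[(d)] If $h,k:B\to FA$ and $h^*x=k^*x$, then $x=u^*x'$ for some $x'$ and some $u:A\to A'$ with $Fu\circ h=Fu\circ k$.
\end{enumerate}
This takes at most $\sigma^{<\lambda}$ sentences of $\bL_{\sigma^+,\lambda}$. The presheaves satisfying (b) are, up to isomorphism, the restrictions to $\ca$ of the functors $\Hom(-,K)$ with $K\in\ck$ (see \cite[2.26]{AR}). For such an $X$, the remaining axioms say exactly that $Y_B$ is, naturally in $B$, the colimit of the sets $\Hom(B,FA)$ over the canonical diagram of all $A\to K$. Both $F$ and $\Hom(B,-)$ preserve $\lambda$-filtered colimits, so this colimit is $\Hom(B,FK)$. The models of $T_F$ are therefore the pairs $(\Hom(-,K),\Hom(-,FK))$.

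Obtain $T_L$ by adding a constant $c_f$ for each $f:B\to L$, with the axioms $c_f\in Y_B$, $w^*c_f=c_{fw}$, and $c_f\neq c_g$ for distinct $f,g:B\to L$. A model amounts to an object $K$ and an injective natural transformation $\Hom(-,L)\to\Hom(-,FK)$ on $\cb$. Since $\cb$ is dense, this is a monomorphism $L\to FK$, which proves (1).

For (2), choose monomorphisms $m_i:L_i\to FK_i$, and factor each $f:B\to L$ through some $L_{i(f)}$. For $i\geq i(f)$ let $f_i:B\to L_i$ be the induced morphism. Let $\mathfrak A_i$ be the model of $T_F$ given by $K_i$, with $c_f$ interpreted as $m_if_i$ if $i\geq i(f)$, and arbitrarily otherwise. If $f\neq g$, then $m_if_i\neq m_ig_i$ whenever both are defined. Also $f_iw=(fw)_i$ on a tail, because the domain of $w$ is $\lambda$-presentable.
\end{proof}

\begin{defin}
We call $\pow(F)$ \emph{$(\kappa,\theta)$-closed} if it contains every $\theta^+$-presentable object of $\cl$ that is a $\kappa$-directed colimit of objects of $\pow(F)$.
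\end{defin}

\begin{thm}\label{cptclosed}
Let $F$ be $\sigma$-bounded with index $\lambda$, and let $\sigma<\kappa\leq\theta=\theta^{<\lambda}$. If $\kappa$ is $\theta$-compact for $\bL_{\sigma^+,\lambda}$, then $\pow(F)$ is $(\kappa,\theta)$-closed.
\end{thm}

\begin{proof}
Let $L$ be $\theta^+$-presentable, and write it as a $\lambda$-directed colimit of $\lambda$-presentable objects. As $\theta^{<\lambda}=\theta$, any $\theta$ indices lie in a $\lambda$-directed set $Q$ of at most $\theta$ indices. So $L$ is the $\theta^+$-directed colimit of the partial colimits $L_Q$, and hence a retract of one of them. It follows that $\|L\|\leq\|L_Q\|\leq\theta$, and $|T_L|\leq\theta$. If $L$ is a $\kappa$-directed colimit of objects of $\pow(F)$, then $T_L$ is $<\kappa$-satisfiable by Lemma~\ref{theory}(2). Thus it is satisfiable, and $L\in\pow(F)$.
\end{proof}

For the converse one functor suffices. It expresses satisfiability as a homomorphism problem, in the manner familiar from constraint satisfaction; compare \cite{FH}. Let $\Sigma$ consist of binary relations $R_{\xi,\epsilon}$ for $\xi<\sigma$ and $\epsilon<2$. Let $D$ be the $\Sigma$-structure on $\sigma$ in which $R_{\xi,\epsilon}(x,y)$ holds if and only if $x\neq\xi$ or $y=\epsilon$. Let
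\[F_\sigma:\Str(\Sigma)/D\longrightarrow\Str(\Sigma)\]
be the forgetful functor, where the morphisms of $\Str(\Sigma)$ are homomorphisms. Both categories are locally finitely presentable, the finitely presentable objects being those with finitely many elements and finitely many instances of relations. Since $F_\sigma$ preserves colimits, it is $\sigma$-bounded with index $\omega$. Its powerful image consists of the structures that admit a homomorphism to $D$.

Fix, for each $\sigma^+$-clause, a list of its literals of length $\sigma$, with repetitions allowed. Given a set $T$ of such clauses, let $L_T$ be the structure whose elements are the clauses and variables of $T$, in which $R_{\xi,\epsilon}(\varphi,p)$ holds exactly when the $\xi$th literal of $\varphi$ is $p=\epsilon$.

\begin{lem}\label{test}
$T$ is satisfiable if and only if $L_T\in\pow(F_\sigma)$. The object $L_T$ is $\nu$-presentable for every regular $\nu>|T|+\sigma$, and $T\mapsto L_T$ takes directed unions to directed colimits.
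\end{lem}

\begin{proof}
A satisfying assignment, together with the position of a true literal in each clause, is a homomorphism $L_T\to D$. Conversely, if $h$ is a homomorphism, then $p\mapsto\min(h(p),1)$ satisfies the $h(\varphi)$th literal of each $\varphi\in T$. The other assertions are immediate.
\end{proof}

When the objects of the diagram are unrestricted, closure corresponds to the existence of an ultrafilter. The forward direction below is essentially \cite[3.5]{BL}; for chains, see also \cite{Lie}.

\begin{prop}\label{ultra}
A $\sigma^+$-directed poset $I$ carries a $\sigma^+$-complete ultrafilter containing all tails if and only if $\pow(F)$ is closed under $I$-indexed colimits for every $\sigma$-bounded $F$.
\end{prop}

\begin{proof}
Given the ultrafilter, the ultraproduct of the structures in Lemma~\ref{theory}(2) satisfies $T_L$. For the converse, take variables $p_X$ for $X\subseteq I$. Let $T^I$ consist of the clauses $p_X\vee p_{I\setminus X}$, the clauses $\bigvee_{\xi<\sigma}\neg p_{X_\xi}$ for which $\bigcap_\xi X_\xi=\emptyset$, and the clauses $p_X$ for tails $X$. Its models are the required ultrafilters. Let $T_i$ result from keeping only the tails of elements $j\leq i$. The principal ultrafilter at $i$ satisfies $T_i$, and $T^I$ is the directed union of the $T_i$. Now apply Lemma~\ref{test}.
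\end{proof}

A theory of size $\theta$ is the directed union of its subsets of size less than $\kappa$, but that diagram has size $\theta^{<\kappa}$. To avoid assuming $\theta^{<\kappa}=\theta$, we show that chains suffice. The first step is a local form of Solovay's theorem \cite{Sol} on cardinal arithmetic above a strongly compact cardinal. Shelah \cite[Chapter~II]{ShCA} obtained almost free families from failures of the singular cardinal hypothesis by pcf theory. We build the family we need directly, from a covering matrix in the spirit of \cite{Via}.

\begin{prop}\label{arith}
Suppose that $\sigma<\kappa$, $\kappa^\sigma\leq\theta$ and $\cf\theta>\sigma$. If $\kappa$ is chain $\theta$-compact for $\sigma^+$-clauses, then $\theta^\sigma=\theta$.
\end{prop}

\begin{proof}
Suppose not, and let $\nu$ be least with $\nu^\sigma>\theta$. The hypotheses give $\kappa<\nu<\theta$. By minimality, $\chi^\sigma<\nu$ for all $\chi<\nu$, and hence $\cf\nu\leq\sigma$. Put $\mu=\nu^+$, so that $\kappa<\mu\leq\theta<\nu^\sigma$.

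Partition each $\beta<\mu$ into sets $K(i,\beta)$, $i<\sigma$, of size less than $\nu$. Recursively choose $x_\alpha\in[\nu]^\sigma$, for $\alpha<\mu$, contained in none of the sets
\[U(i,\beta,\alpha)=\bigcup\{x_\gamma:\gamma\in K(i,\beta)\cap\alpha\}\qquad(i<\sigma,\ \beta<\mu).\]
This is possible because each of these sets has size less than $\nu$, so together they have at most $\mu<\nu^\sigma$ subsets of size $\sigma$.

Let $z_\alpha=\sigma\times x_\alpha$. For each $\beta<\mu$, the family $(z_\alpha)_{\alpha<\beta}$ has an injective choice function: send $\alpha\in K(i,\beta)$ to $(i,\eta)$, for some $\eta\in x_\alpha\setminus U(i,\beta,\alpha)$. The whole family has none, since its union has size at most $\nu$. Consider the clauses
\[\bigvee_{y\in z_\alpha}p_{\alpha,y}\quad(\alpha<\mu),\qquad
\neg p_{\gamma,y}\vee\neg p_{\alpha,y}\quad(\gamma<\alpha<\mu,\ y\in z_\gamma\cap z_\alpha).\]
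They form an unsatisfiable set of size $\mu$ that is the union of a $\mu$-chain of satisfiable sets, a contradiction.
\end{proof}

The second step adapts Ketonen's argument \cite{Ket} that uniform ultrafilters on regular cardinals yield strong compactness.

\begin{thm}\label{chains}
Suppose that $\sigma<\kappa\leq\cf\theta$ and $\kappa^\sigma\leq\theta$. If $\kappa$ is chain $\theta$-compact for $\sigma^+$-clauses, then it is $(\sigma^+,\theta)$-compact.
\end{thm}

\begin{proof}
By Proposition~\ref{arith}, $\theta^\sigma=\theta$. By Lemma~\ref{henkin}, then, $\kappa$ is chain $\theta$-compact for $\bL_{\sigma^+,\sigma^+}$, and it is enough to satisfy a given $<\kappa$-satisfiable set $T$ of at most $\theta$ many $\sigma^+$-clauses. We show by induction on regular $\mu\leq\theta$ that all subsets of $T$ of size at most $\mu$ are satisfiable. This finishes the proof if $\theta$ is regular. If $\theta$ is singular, one further chain, of length $\cf\theta$, finishes it.

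We may assume $\mu\geq\kappa$. Let $T^*\subseteq T$ be nonempty, of size at most $\mu$, and let $E=\{\alpha<\mu:\cf\alpha=\omega\}$. Splitting $E$ into $\mu$ stationary sets, list $T^*$ as $(\varphi_\alpha)_{\alpha\in E}$ so that every clause occurs stationarily often. For each limit $\beta<\mu$ choose a club $C_\beta\subseteq\beta$ of order type $\cf\beta$. By induction there is an assignment $x_\beta$ that satisfies $\varphi_\alpha$ for all $\alpha\in C_\beta\cap E$.

Expand $(\mu,<)$ by constants $c_\alpha$ for its elements, the relation $C=\{(\alpha,\beta):\alpha\in C_\beta\}$, and a predicate $P_p=\{\beta:x_\beta(p)=1\}$ for each variable $p$ of $T^*$. Let $\varphi(y)$ result from the clause $\varphi$ by replacing each $p$ with $P_p(y)$. The structure satisfies the following $\bL_{\sigma^+,\omega_1}$-theory, of size $\mu$:
\begin{enumerate}
\item[(a)] $<$ is a well-order, and the $c_\alpha$ are increasing;
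\item[(b)] $c_\alpha=\sup\{c_\gamma:\gamma\in C_\alpha\}$, for each $\alpha\in E$;
\item[(c)] for every limit point $y$, the set $C(-,y)$ is closed and unbounded in $y$;
\item[(d)] $\forall y\,(C(c_\alpha,y)\to\varphi_\alpha(y))$, for each $\alpha\in E$.
\end{enumerate}
Add a constant $d$ and the sentences $c_\alpha<d$ for $\alpha<\mu$. The result has a model by chain compactness. In this model let $y=\sup_{\alpha<\mu}c_\alpha$.

By (c), there is $g:\mu\to\mu$ such that $C(-,y)$ has a point strictly between $c_\gamma$ and $c_{g(\gamma)}$, with $g(\gamma)>\gamma$, for each $\gamma$. If $\alpha\in E$ is closed under $g$, then (b) and (c) give $C(c_\alpha,y)$, and (d) gives $\varphi_\alpha(y)$. Every clause of $T^*$ is $\varphi_\alpha$ for some such $\alpha$. So the truth values of the formulas $P_p(y)$ satisfy $T^*$.
\end{proof}

\section{Compactness and tameness}\label{sectame}

That compactness implies tameness is due to Boney \cite{Bon}. We need the following version, for arbitrary cardinals and without amalgamation.

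\begin{thm}\label{cpttame}
Let $\sigma<\kappa\leq\theta$ and $2^\sigma\leq\theta$. If $\kappa$ is $\theta$-compact for $\bL_{\sigma^+,\omega}$, then every AEC $\bK$ with $\LS(\bK)\leq\sigma$ is $(<\kappa,\theta)$-tame.
\end{thm}

\begin{proof}
Suppose the types $\tp(a_\ell/M;N_\ell)$, $\ell=1,2$, agree over all strong submodels of $M$ of size less than $\kappa$. We may assume $\kappa\leq|M|\leq|N_\ell|\leq\theta$. Take $\tau'$ and $T'$ from Fact~\ref{present}, and fix expansions $M'$, $N_1'$, $N_2'$ to models of $T'$. The types agree over $M_0\leq_\bK M$ exactly when, for some $n\geq1$, there is a zigzag of $\bK$-embeddings
\[N_1\to P_1\leftarrow P_2\to\cdots\to P_{2n-1}\leftarrow N_2,\]
together with $\bK$-embeddings $M_0\to P_k$ and points $b_k\in P_k$, such that all arrows of the zigzag commute with the maps from $M_0$ and preserve the points $a_1,b_1,\dots,b_{2n-1},a_2$.

We describe such a configuration over $M$ by a theory $T_n$. It has a sort carrying a $\tau$-structure for each $P_k$, and a separate copy of $\tau'\setminus\tau$ for each arrow. An arrow between two of the $P_k$ is a function symbol; the theory says that its source and target satisfy $T'$ and that it is a $\tau'$-embedding. An arrow from $M$, $N_1$ or $N_2$ is given by constants; the theory says that its target satisfies $T'$ and the quantifier-free diagram of $M'$, $N_1'$ or $N_2'$, respectively. Commutativity and preservation of the points are expressed by equations, one element at a time. Then $|T_n|\leq\theta$, and a model of any $T_n$ shows that the types are equal.

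Take new propositional variables $z_n$, and let
\[T=\Big\{\bigvee_n z_n\Big\}\cup\{z_n\to\varphi:n\geq1,\ \varphi\in T_n\}.\]
Given fewer than $\kappa$ of these sentences, choose a nonempty substructure $M_0'\subseteq M'$ of size less than $\kappa$ that contains every element named in them by a constant of an arrow $M\to P_k$. Its reduct $M_0$ is a strong submodel of $M$, so there is a configuration over $M_0$ for some $n$. Expand it using Fact~\ref{present}(3), make $z_n$ true and the other $z_m$ false, and interpret the remaining symbols arbitrarily. This satisfies the given sentences. By compactness $T$ has a model, and hence so does some $T_n$.
\end{proof}

We turn to the converse. Fix a regular uncountable $\delta$. For each infinite $\sigma<\delta$, choose a family $(B_r:r\in{}^\sigma2)$ of subsets of ${}^\sigma2$ that includes
\begin{enumerate}
\item[(i)] every set defined by a finite conjunction of $\sigma^+$-clauses in the variables $p_\xi$, $\xi<\sigma$;
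\item[(ii)] for each infinite cardinal $\nu\leq2^\sigma$, all cofinite subsets of some fixed $Y_{\sigma,\nu}\subseteq{}^\sigma2$ of size $\nu$.
\end{enumerate}
There are only $2^\sigma$ such sets, so this can be done.

A \emph{constraint system} consists of a set $V$ of \emph{variables} and a set $C$ of \emph{constraints}. Each $c\in C$ has an infinite arity $\sigma<\delta$, a label $r(c)\in{}^\sigma2$, and a list $(v_\xi(c))_{\xi<\sigma}$ of variables, with repetitions allowed. An assignment $x:V\to2$ \emph{satisfies} $c$ if $(x(v_\xi(c)))_{\xi<\sigma}\in B_{r(c)}$. By a \emph{tree} we mean a nonempty connected acyclic graph.

\begin{defin}\label{class}
A member of $\bK_\delta$ consists of
\begin{enumerate}
\item a constraint system $(V,C)$;
\item a set $J$ and pairwise disjoint trees $S_a$, for $a\in J$;
\item a set $X_s\subseteq C$ for each node $s$ of each tree;
\item for each edge $e=\{s,t\}$, an assignment $x_e:V\to2$ that satisfies every constraint in the symmetric difference $X_s\sd X_t$.
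\end{enumerate}
The vocabulary has disjoint unary predicates for $V$, for $J$, for the nodes, and for the constraints of each arity. For each arity $\sigma$ and $\xi<\sigma$, it has a unary predicate for ``$r(c)(\xi)=1$'' and a unary function $v_\xi$. It has a unary function sending each node of $S_a$ to $a$, and relations for adjacency, for ``$c\in X_s$,'' and for ``$x_{\{s,t\}}(v)=1$.'' Outside their intended domains, functions are the identity and relations are false. We allow elements of no sort, and we allow the empty structure. The class is ordered by the substructure relation.
\end{defin}

The use of an index sort $J$ to turn a property of structures into an equality of Galois types comes from Baldwin and Shelah \cite{BS}, and is also found in \cite{Sh932} and \cite{BU}.

\begin{lem}\label{aec}
$\bK_\delta$ is an AEC with disjoint amalgamation, joint embedding and no maximal models. It is axiomatized by at most $2^{<\delta}$ sentences of $\bL_{\delta,\omega}$. If $\kappa\geq\delta$, any fewer than $\kappa$ elements of a model lie in a submodel of size less than $\kappa$. In particular, $\LS(\bK_{\sigma^+})=\sigma$.
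\end{lem}

\begin{proof}
Connectedness is expressible in $\bL_{\omega_1,\omega}$. Condition (4) takes one universal sentence for each label $r\in{}^\sigma2$ and each pattern in ${}^\sigma2\setminus B_r$. The other conditions are first order. An increasing union of trees is a tree, so the class is closed under unions of chains. Coherence and smoothness are automatic for the substructure relation.

To enlarge a subset of a model to a submodel, add the index of each of its nodes, one node for each index, and the paths between chosen nodes of the same tree. Then add the variables of its constraints. Since $\delta$ is regular and uncountable, a set of size less than $\delta$ stays of size less than $\delta$, and a larger set keeps its cardinality. When $\delta=\sigma^+$, the vocabulary has size $\sigma$.

For amalgamation, let $M_0\subseteq M_1,M_2$ with $M_1\cap M_2=M_0$, and use superscripts for their components. On $M_1\cup M_2$, take the union of the constraint systems and the union of the graphs. For $a\in J^0$, the trees $S^1_a$ and $S^2_a$ meet in the common subtree $S^0_a$, so their union is a tree. It remains to extend the sets $X_s$ and the assignments $x_e$.

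For nodes and edges of $M_0$, put $X_s=X_s^1\cup X_s^2$ and $x_e=x_e^1\cup x_e^2$. Condition (4) holds at these edges, because the variables of a constraint in $C^\ell$ lie in $V^\ell$. Now let $s\in S_a^1$ be a node outside $M_0$. If $a\notin J^0$, put $X_s=X_s^1$. If $a\in J^0$, let $\bar s$ be the node of $S_a^0$ nearest to $s$, and put
\[X_s=X_s^1\cup(X^2_{\bar s}\setminus C^0).\]
Let $e=\{s,t\}$ be an edge of $S^1_a$ that does not lie in $M_0$. If $a\in J^0$, its endpoints have the same nearest node in $S_a^0$. So in either case $X_s\sd X_t=X^1_s\sd X^1_t$, and extending $x^1_e$ by zero preserves (4). Treat $M_2$ symmetrically. The result is a member of $\bK_\delta$ that extends both $M_1$ and $M_2$.

Amalgamation over the empty structure gives joint embedding, and any model can be enlarged by an element of no sort.
\end{proof}

Let $M\in\bK_\delta$ have constraint system $(V,C)$ and $J=\emptyset$. For $X\subseteq C$, let $N_X$ extend $M$ by one index $a$, whose tree is a single node $s$ with $X_s=X$. Put $q_X=\tp(a/M;N_X)$.

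\begin{lem}\label{types}
$q_X=q_Y$ if and only if $X\sd Y$ is a union of finitely many satisfiable sets of constraints.
\end{lem}

\begin{proof}
Suppose $q_X=q_Y$. By amalgamation, $N_X$ and $N_Y$ embed over $M$ in one model, with their indices identified. The images of their nodes then lie in the same tree, and are joined by a path $s_0,\dots,s_n$. Here $X_{s_0}\cap C=X$ and $X_{s_n}\cap C=Y$. Every $c\in X\sd Y$ therefore belongs to some $X_{s_k}\sd X_{s_{k+1}}$, and is satisfied by the assignment on that edge.

Conversely, let $X\sd Y$ be the disjoint union of $Z_1,\dots,Z_n$, where $x_k$ satisfies $Z_k$. Extend $M$ by one index whose tree is a path $s_0,\dots,s_n$. Put $X_{s_k}=X\sd Z_1\sd\cdots\sd Z_k$, and place $x_k$ on the edge $\{s_{k-1},s_k\}$. The two ends of the path give embeddings of $N_X$ and $N_Y$ that witness $q_X=q_Y$.
\end{proof}

\begin{thm}\label{tamecpt}
Let $\delta$ be regular and $\omega<\delta\leq\kappa\leq\theta$. If $\bK_\delta$ is $(<\kappa,\theta)$-tame, then $\kappa$ is $\theta$-compact for $\bL_{\delta,\omega}$, and $2^\sigma<\kappa$ for all $\sigma<\delta$.
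\end{thm}

\begin{proof}
Let $M$ be a constraint system $(V,C)$ of size at most $\theta$, regarded as a model with $J=\emptyset$. The restrictions of $q_\emptyset$ and $q_C$ to a submodel $(V_0,C_0)$ are the types $q_\emptyset$ and $q_{C_0}$ of that submodel. So Lemma~\ref{types} and tameness give:
\begin{enumerate}
\item[$(*)$] If $C$ is $<\kappa$-satisfiable, there are finitely many assignments $x_1,\dots,x_n$ such that every constraint is satisfied by one of them.
\end{enumerate}

Let $T$ be a nonempty $<\kappa$-satisfiable set of at most $\theta$ many $\delta$-clauses, and let $V$ be its set of variables. By (i), for each nonempty finite $u\subseteq T$ there is a constraint $c_u$ equivalent to $\bigwedge u$. These constraints form a $<\kappa$-satisfiable system of size at most $\theta$. Take $x_1,\dots,x_n$ from $(*)$. If each $x_k$ falsified some $\varphi_k\in T$, none of them would satisfy $c_{\{\varphi_1,\dots,\varphi_n\}}$. So some $x_k$ satisfies $T$. Lemma~\ref{henkin}, with $\lambda=\omega$, now gives the first conclusion.

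Suppose that $\kappa\leq2^\sigma$ for some infinite $\sigma<\delta$, and put $Y=Y_{\sigma,\kappa}$. Let $V=\sigma$. By (ii), for each finite $u\subseteq Y$ there is a constraint $c_u$ saying that the assignment belongs to $Y\setminus u$. This system has size $\kappa$ and is $<\kappa$-satisfiable. But any $x_1,\dots,x_n$ all falsify $c_u$ for $u=Y\cap\{x_1,\dots,x_n\}$, contrary to $(*)$.
\end{proof}

The models used here can be padded with elements of no sort. So tameness over models of size exactly $\theta$ is enough for the conclusion.

\section{Characterization theorems}\label{secchar}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The properties of $\bK_{\sigma^+}$ are in Lemma~\ref{aec}. Theorem~\ref{cpttame} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Theorem~\ref{tamecpt} gives (3)$\Rightarrow$(1).
\end{proof}

There is a categorical counterpart at every $\theta$, provided we restrict to finitely accessible functors.

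\begin{thm}\label{finitary}
Let $\sigma<\kappa\leq\theta$ with $\kappa$ regular. Then $\kappa$ is $\theta$-compact for $\bL_{\sigma^+,\omega}$ if and only if $\pow(F)$ is $(\kappa,\theta)$-closed for every $F$ that is $\sigma$-bounded with index $\omega$.
\end{thm}

\begin{proof}
The forward direction is Theorem~\ref{cptclosed}. For the converse, write a set of clauses as the $\kappa$-directed union of its subsets of size less than $\kappa$, and apply Lemmas~\ref{test} and~\ref{henkin}.
\end{proof}

For arbitrary accessible functors we have the following.

\begin{thm}\label{main}
Suppose that $\sigma<\kappa\leq\cf\theta$ and $\kappa^\sigma\leq\theta$. The following are equivalent, and imply $\theta^\sigma=\theta$:
\begin{enumerate}
\item $\kappa$ is $(\sigma^+,\theta)$-compact.
\item $\pow(F)$ is $(\kappa,\theta)$-closed for every $\sigma$-bounded $F$.
\item $\pow(F)$ is closed under $\theta^+$-small $\kappa$-directed colimits of $\theta^+$-presentable objects, for every $\sigma$-bounded $F$.
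\item Every AEC $\bK$ with $\LS(\bK)\leq\sigma$ is $(<\kappa,\theta)$-tame.
\end{enumerate}
If $\kappa$ is regular and $\theta^{<\kappa}=\theta$, then (3) may equivalently be restricted to diagrams of $\kappa$-presentable objects.
\end{thm}

\begin{proof}
Assume (1). Proposition~\ref{arith} gives $\theta^\sigma=\theta$, so (2) follows from Theorem~\ref{cptclosed}, and (4) from Theorem~\ref{cpttame}. A $\theta^+$-small colimit of $\theta^+$-presentable objects is $\theta^+$-presentable, so (2) implies (3).

By Lemma~\ref{test}, (3) implies that $\kappa$ is chain $\theta$-compact for $\sigma^+$-clauses. So does (4), by Theorem~\ref{tamecpt}. In either case Theorem~\ref{chains} gives (1).

Under the additional hypotheses, the diagram used in the proof of Theorem~\ref{finitary} is $\theta^+$-small and consists of $\kappa$-presentable objects. The restricted form of (3) thus gives $\theta$-compactness for $\sigma^+$-clauses, and (1) follows as before.
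\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Since $\kappa$ is inaccessible, $\kappa^\sigma=\kappa\leq\theta$ for every $\sigma<\delta$. Apply Theorem~\ref{main} to each such $\sigma$.
\end{proof}

\begin{remark}\label{almost}
Let $\theta>\kappa$ be a limit cardinal. Applying Theorem~\ref{mainA} at the successor cardinals between $\kappa$ and $\theta$ gives an equivalence for all sizes below $\theta$. If $\theta$ is a strong limit, the restriction on the objects in (2) can then be dropped. Indeed, for a $\kappa$-directed $I$ of size less than $\theta$, the theory $T^I$ of Proposition~\ref{ultra} is $<\kappa$-satisfiable and has size less than $\theta$. This recovers the equivalence of compactness, closure and tameness in \cite[5.3]{BL}, with ``almost'' inserted in its first clause.

Without that word the equivalence can fail. Let $\delta=\kappa$ be the least inaccessible limit of strongly compact cardinals. By \cite{Bon}, every AEC with $\LS(\bK)<\kappa$ is $(<\kappa,\theta)$-tame for all $\theta$. But $\kappa$ is not Mahlo, so it is not even $(\kappa,\kappa)$-compact.
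\end{remark}

\begin{remark}\label{objects}
At a single level, the restriction on the objects cannot be dropped. Let $\delta=\kappa=\theta$ be the least weakly compact cardinal, so that $\kappa$ is $(\delta,\theta)$-compact and $\theta^{<\kappa}=\theta$. There is no measurable cardinal $\leq\kappa$, so no countably complete ultrafilter on $\kappa$ contains all tails. By the proof of Proposition~\ref{ultra}, $\pow(F_\omega)$ is not closed under all $\kappa$-chains. In particular, the converse in \cite[2.6]{BL} and the first implication of \cite[5.1]{BL} fail at this cardinal.
\end{remark}

At an inaccessible $\delta$, compactness without ``almost'' is detected by the class that uses all arities below $\delta$ at once.

\begin{thm}\label{exact}
Let $\delta\leq\kappa$ be inaccessible and $\cf\theta\geq\kappa$. Then $\kappa$ is $(\delta,\theta)$-compact if and only if $\bK_\delta$ is $(<\kappa,\theta)$-tame.
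\end{thm}

\begin{proof}
If $\bK_\delta$ is tame, then $\kappa$ is $\theta$-compact for $\delta$-clauses by Theorem~\ref{tamecpt}. Proposition~\ref{arith} gives $\theta^{<\delta}=\theta$, and Lemma~\ref{henkin} applies with $\lambda=\delta$.

Conversely, suppose the types $\tp(a_\ell/M;N_\ell)$ agree over all submodels of size less than $\kappa$, where we may assume $|N_\ell|\leq\theta$. Take the axioms of $\bK_\delta$, the quantifier-free diagrams of $N_1$ and $N_2$, and equations identifying $a_1$ with $a_2$ and the two names of each element of $M$. By Lemma~\ref{aec}, this is a $<\kappa$-satisfiable $\bL_{\delta,\omega}$-theory of size at most $\theta$. Any model witnesses that the types are equal.
\end{proof}

\section{Small cofinalities}\label{secsmall}

We now show that Theorem~\ref{mainA} can fail when $\cf\theta<\kappa$. In both examples $\delta=\kappa$, and $\kappa$ is \emph{$<\theta$-strongly compact}: there is a fine $\kappa$-complete ultrafilter on $\cP_\kappa\nu$ for every $\nu\in[\kappa,\theta)$. This alone gives condition (2).

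\begin{lem}\label{smallclosed}
Suppose $\cf\theta<\kappa<\theta$ and $\kappa$ is $<\theta$-strongly compact. Then the powerful image of every functor below $\kappa$ is closed under all $\theta^+$-small $\kappa$-directed colimits.
\end{lem}

\begin{proof}
A $\kappa$-directed poset $I$ of size at most $\theta$ is a union of fewer than $\kappa$ sets of size less than $\theta$. One of them, say $I_0$, must be cofinal. Push a fine $\kappa$-complete ultrafilter on $\cP_\kappa I_0$ forward along a map that chooses upper bounds in $I$. The resulting ultrafilter contains all tails, so Proposition~\ref{ultra} applies.
\end{proof}

Condition (1), in contrast, carries information from below $\kappa$ up to $\theta$.

\begin{lem}\label{tall}
Let $\kappa$ be inaccessible and $(\omega_1,\theta)$-compact. There is an elementary embedding $j:V_\kappa\to N$, where $N$ is a transitive set that is closed under $\omega$-sequences and $\theta\in N$. If GCH holds below $\kappa$, then $\nu^\omega=\nu^+=(\nu^+)^N$ for every cardinal $\nu\leq\theta$ of cofinality $\omega$.
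\end{lem}

\begin{proof}
Take the elementary diagram of $(V_\kappa,\in)$, the $\bL_{\omega_1,\omega_1}$-sentences saying that $\in$ is well founded and that any countably many elements form a set, and sentences saying that new constants $d_\alpha$, $\alpha\leq\theta$, are increasing ordinals. This theory has size $\theta$, and any fewer than $\kappa$ of its sentences can be satisfied in $V_\kappa$. Let $N$ be the transitive collapse of a model. If GCH holds below $\kappa$, then it holds in $N$. Since $N$ computes ${}^\omega\nu$ correctly, $\nu<\nu^\omega\leq|(\nu^+)^N|\leq\nu^+$.
\end{proof}

\begin{thm}\label{ctble}
Assume GCH. Let $\kappa$ be supercompact, and let $\theta>\kappa$ be strong. There is a forcing extension in which $\kappa$ is inaccessible, $\cf\theta=\omega$, and conditions (2) and (3) of Theorem~\ref{mainA} hold for $\delta=\kappa$, but $\kappa$ is not $(\omega_1,\theta)$-compact.
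\end{thm}

\begin{proof}
By a theorem of Gitik and Magidor \cite{GM} (see \cite[\S3]{Git}), there is a cardinal-preserving extension with no new bounded subsets of $\theta$, in which $\cf\theta=\omega$ and $2^\theta\geq\theta^{++}$. Work there. As $V_\theta$ is unchanged, GCH holds below $\theta$ and $\kappa$ is $<\theta$-strongly compact. So (2) holds by Lemma~\ref{smallclosed}. Since $\theta^\omega=2^\theta>\theta^+$, Lemma~\ref{tall} shows that $\kappa$ is not $(\omega_1,\theta)$-compact.

For (3) it suffices, by Lemma~\ref{henkin} and Theorem~\ref{cpttame}, to show that $\kappa$ is $\theta$-compact for $\kappa$-clauses. Identify a partial assignment with the set of literals it makes true. We claim that if $S$ is a $<\kappa$-satisfiable set of clauses and $W$ is a set of fewer than $\theta$ variables, then $S\cup x$ is $<\kappa$-satisfiable for some $x:W\to2$.

For each $w\in\cP_\kappa W$ there is $x_w:w\to2$ such that $S\cup x_w$ is $<\kappa$-satisfiable. Otherwise each of the $2^{|w|}<\kappa$ candidates would be refuted by fewer than $\kappa$ clauses of $S$, and together these would form an unsatisfiable subset of $S$ of size less than $\kappa$. Let $x$ be the limit of the $x_w$ along a fine $\kappa$-complete ultrafilter. Any fewer than $\kappa$ literals of $x$ belong to a single $x_w$, which proves the claim.

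Now let $T$ be a $<\kappa$-satisfiable set of at most $\theta$ many $\kappa$-clauses. Write it as an increasing union of sets $T_n$ of size less than $\theta$, and let $W_n$ be the set of variables of $T_n$. Repeated use of the claim gives $x_0\subseteq x_1\subseteq\cdots$ such that $x_n:W_n\to2$ and $T\cup x_n$ is $<\kappa$-satisfiable. A clause of $T_n$ has fewer than $\kappa$ variables, all in $W_n$, so $x_n$ satisfies it. Hence $\bigcup_nx_n$ satisfies $T$.
\end{proof}

In this model $\kappa$ is $\theta$-compact for $\bL_{\kappa,\omega}$ but not for $\bL_{\omega_1,\omega_1}$. So the finite quantifiers in Theorem~\ref{mainB} are essential, and the two definitions of compactness compared in \cite[2.2(1)]{BL} can differ at an individual level.

For uncountable cofinality we use squares in place of cardinal arithmetic. A cardinal $\alpha$ is \emph{$\beta$-subcompact}, for $\beta>\alpha$, if for every $A\subseteq H_\beta$ there are $\bar\beta<\beta$, $\bar A\subseteq H_{\bar\beta}$, and an elementary embedding $(H_{\bar\beta},\in,\bar A)\to(H_\beta,\in,A)$ that sends its critical point to $\alpha$. Such an $\alpha$ is inaccessible, and is $\gamma$-subcompact whenever $\alpha<\gamma\leq\beta$. If $\theta>\alpha$ is a strong limit, then $\alpha$ is $\beta$-subcompact for all $\beta\in(\alpha,\theta)$ if and only if it is $\nu$-supercompact for all $\nu<\theta$. For these facts and the next we refer to Brooke-Taylor and Friedman \cite{BTF}.

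\begin{fact}\label{squares}
If some $\alpha\leq\nu$ is $\nu^+$-subcompact, then $\square_\nu$ fails. Under GCH, there is a class forcing that preserves cofinalities, GCH and all instances of subcompactness, and forces $\square_\nu$ at every other infinite cardinal $\nu$.
\end{fact}

\begin{thm}\label{unctble}
Assume GCH and that there is a supercompact cardinal. The following holds in the extension of Fact~\ref{squares}. For every regular uncountable $\rho$ below the least measurable cardinal, there is an inaccessible $\kappa>\rho$ such that, for $\theta=\kappa^{+\rho}$ and $\delta=\kappa$, condition (2) of Theorem~\ref{mainA} holds and conditions (1) and (3) fail.
\end{thm}

\begin{proof}
Work in the extension. Call $\alpha$ \emph{long} if it is $\nu^+$-subcompact for every cardinal $\nu\in[\alpha,\alpha^{+\rho})$. The supercompact cardinal of the ground model is long. Let $\kappa$ be the least long cardinal, and put $\theta=\kappa^{+\rho}$. Then $\kappa$ is $<\theta$-strongly compact. In particular it is measurable, so $\cf\theta=\rho<\kappa$, and (2) holds by Lemma~\ref{smallclosed}.

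Since $\theta^\omega=\theta$, Theorem~\ref{tamecpt} and Lemma~\ref{henkin} show that (3), like (1), would make $\kappa$ $(\omega_1,\theta)$-compact. Suppose that it is, and take $j:V_\kappa\to N$ from Lemma~\ref{tall}. A critical point of $j$ would be measurable, so $j(\rho)=\rho$. By elementarity, $N$ has no long cardinal, and in $N$ every failure of $\square_\nu$ is accounted for by a $\nu^+$-subcompact cardinal $\alpha\leq\nu$.

Put $\theta_i=\kappa^{+i}$, as computed in $V$, and let $i<\rho$ have cofinality $\omega$. Then $\square_{\theta_i}$ fails in $V$. As $N$ computes $\theta_i^+$ correctly, it fails in $N$ too. So some $\alpha_i\leq\theta_i$ is $\theta_i^+$-subcompact in $N$. Since $\theta_i$ is singular in $N$ and $\alpha_i$ is not long there,
\[\alpha_i<\theta_i<(\alpha_i^{+\rho})^N.\]
As $\rho^{+\rho}<\kappa$, this forces $\alpha_i>\rho$. Consequently $\alpha_i$ is the largest inaccessible cardinal of $N$ below $\theta_i$.

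By Fodor's lemma there is $i_0<\rho$ such that $\alpha_i<\theta_{i_0}$ for unboundedly many $i>i_0$. These $\alpha_i$ all coincide with the largest inaccessible cardinal $\alpha$ of $N$ below $\theta_{i_0}$. Thus, in $N$, the cardinal $\alpha$ is $\nu^+$-subcompact for all $\nu\in[\alpha,\theta)$. But $(\alpha^{+\rho})^N\leq\theta$, so $\alpha$ is long in $N$, a contradiction.
\end{proof}

\section{Further considerations}

Theorem~\ref{mainB} has no side conditions, and Section~\ref{secsmall} shows that the cofinality hypothesis in Theorem~\ref{main} cannot be omitted. We do not know whether its other hypothesis, $\kappa^\sigma\leq\theta$, can be weakened to $2^\sigma<\kappa$. The question does not arise when $\kappa$ is inaccessible.

It is also natural to ask how well behaved a class can be while still detecting every failure of compactness. The classes $\bK_\delta$ do not admit intersections, unlike those of \cite{BU}, and we do not know whether Theorem~\ref{mainB} holds at all $\theta$ for a class that does. Like the classes of \cite{BU}, they are unstable. The results here therefore leave open the possibility, raised in that paper, that stability implies eventual tameness in ZFC.

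\end{document}
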